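\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\eps{\varepsilon}
\def\E{\mathbf{E}}
\def\tm{\mathit{time}}
\def\KH{K^{0'}}

\title{\sc The Fastest Algorithm for All Well-Defined Problems\\
Pays Its Exponential Constant Only Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutter's algorithm solves a well-defined problem almost as fast as any
provably correct program $p$, provided $p$ has a time bound that is cheap to
evaluate. On every input, the cost of this evaluation is multiplied by a
constant exponential in the length of $p$. We describe a randomized algorithm
$M$ that never errs and, on an arbitrary sequence of inputs, pays the constant
for the single hardest input only. Consequently $M$ competes with the actual
total running time of $p$ within a leading factor $1+\eps$, even if $p$ has no
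useful time bound. A variant has leading factor exactly $1$. The same holds
for Levin search, without any proofs. On a single input $M$ is deterministic,
and its constant is exponential only in the prefix complexity of the time
bound relative to the halting problem. On machines with random access to the
input, this constant is optimal and randomization is necessary.
\end{abstract}

\section{Introduction \& Main Result}\label{secInt}

One would like to turn the specification $p^*$ of a problem into an algorithm
that is as fast as every program for that problem. Blum's speed-up theorem
\cite{Blum} rules this out, but Hutter \cite{Hut02} showed that much of it is
possible if only provably correct programs compete. If $p$ is provably
equivalent to $p^*$ and has a provable time bound $t_p$, his algorithm
answers input $x$ within time
\begin{equation}\label{eqHutter}
 5\,t_p(x)+d_p\cdot\tm_{t_p}(x)+c_p,\qquad d_p=40\cdot2^{l(p)+l(t_p)}.
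\end{equation}
Here $l$ denotes program length, and $\tm_{t_p}(x)$ is the cost of evaluating
the bound. He later lowered the factor $5$ to $1+\eps$, with $c_p$ and $d_p$
proportional to $1/\eps$ \cite[Ch.~7]{Hut05}.

The weak spot is the middle term. For many programs the only accurate time
bound available is obtained by running them. Then (\ref{eqHutter}) allows a
slowdown by the exponential factor $d_p$ on every input. We improve this term
in two ways. We reduce $d_p$ to its optimal order, and we show that over many
inputs it multiplies a maximum instead of a sum. Let $\KH$ denote prefix
Kolmogorov complexity relative to the halting problem $0'$.

\medskip\noindent{\sc Theorem 1.} {\sl
Let $p^*$ be an algorithm or a specification of a function, and let
$0<\eps\le1$. The randomized algorithm $M$ of Section~\ref{secAlg} answers
inputs $x_1,x_2,\ldots$ one at a time and never gives a wrong answer. For every
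program $p$ provably equivalent to $p^*$, every provable time bound $t_p$ for
$p$, and every sequence $x_1,\ldots,x_N$,
\[
 \E\,\tm_M(x_1,\ldots,x_N)\;\le\;(1+\eps)\sum_{i=1}^N t_p(x_i)
 \;+\;d_p\cdot\max_{i\le N}\tm_{t_p}(x_i)\;+\;c_p\;+\;O(N),
\]
where $d_p=O(\eps^{-5}2^{\KH(t_p)})$ and $c_p$ depends neither on $N$ nor on the
inputs. On the first input $M$ tosses no coins, and for $N=1$ the bound holds
with $d_p=O(\eps^{-1}2^{\KH(t_p)})$. The constants in $O(\cdot)$ depend only on
the reference machines.}
\medskip

The expectation is over the coins of $M$; the input sequence is fixed but
arbitrary. The case $N=1$ contains Hutter's theorem in its $1+\eps$ form,
because $\KH(t_p)\le l(t_p)+O(1)$. The length of $p$ has disappeared from
$d_p$, and $\KH(t_p)$ can be far smaller than $l(t_p)$. For large $N$ the middle
term becomes negligible whenever no single input dominates the total, even if
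$t_p$ is the running time of $p$ itself.

The ideal statement would have no middle term at all, already for one input.
Theorem~2 refutes it: the order $2^{\KH(t_p)}$ cannot be lowered, and no
deterministic algorithm can replace the sum by the maximum. Both claims are
unconditional on machines with random access to the input. Theorem~3 removes
the $\eps$ when $t_p$ is the actual running time.

Section~\ref{secLevin} reviews earlier work and Section~\ref{secApp} draws
consequences of Theorem~1. Sections~\ref{secAlg} and~\ref{secTime} define and
analyze $M$, and Section~\ref{secModel} comments on the machine model. The lower
bounds are in Section~\ref{secLow}, and the algorithm with leading factor $1$ is
in Section~\ref{secOne}. Section~\ref{secSum} lists what remains open.

\section{Levin Search and Its Descendants}\label{secLevin}

Levin search \cite{Levin} inverts a function by giving each program $p$ the
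share $2^{-l(p)}$ of the time and checking the outputs. Its slowdown is
$O(2^{l(p)})$. Hutter's algorithm applies this schedule to the time bounds
instead of the programs, which is the origin of $d_p$. Trevisan \cite{Trev}
observed that universal search cannot be made fully polynomial in the program
length unless $\mathrm{P}=\mathrm{NP}$. Our lower bounds allow arbitrary additive
constants and determine the order of the multiplicative one.

Adaptive Levin search \cite{SZW}, the Optimal Ordered Problem Solver
\cite{OOPS} and its recent version for language models \cite{BONUS} reuse
experience from earlier tasks to shrink the constant. They do not come with a
bound like Theorem~1 for arbitrary sequences.

The closest guarantees come from online algorithm selection. Gagliolo and
Schmidhuber \cite{GS} treat finitely many solvers as the arms of a bandit.
Their regret grows with the number of solvers and with the largest running
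time of \emph{any} of them. Streeter and Smith \cite{SS} cap the time spent on
each instance. Poland and Hutter \cite{PH} handle countably many experts whose
losses grow slowly. In our setting there are infinitely many programs, most of
them arbitrarily slow, every input must be answered, and only the times of the
competitor may appear in the bound.

We borrow several tools. The proof enumeration and the rule of switching to the
program with the best known bound are Hutter's. The potential function belongs
to the implicitly normalized forecaster of Audibert and Bubeck \cite{AB}.
Learning from a random sample of rounds is the idea of label efficient
prediction \cite{CLS}, and cutting off long runs by independent retries goes
back to \cite{LSZ}. The link between $\KH$ and lower limits of computable
weights is due to Muchnik; see \cite{BMSV}. Our contribution is the way these
are coupled, which keeps $d_p$ linear in the inverse weight of the competitor
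without any restriction on the running times.

\section{Applicability of the Algorithm $M$}\label{secApp}

\paragraph{Programs without a useful time bound.}
Think of an exact branch-and-bound solver, whose running time cannot be
predicted without running it. Take for $t_p$ the program that counts the steps
of $p$. It has length $l(p)+O(1)$ and running time $O(\tm_p)$, so Theorem~1 gives
\begin{equation}\label{eqActual}
 \E\,\tm_M\le(1+\eps)\sum_i\tm_p(x_i)+O(\eps^{-5}2^{l(p)})\max_i\tm_p(x_i)+c_p+O(N).
\end{equation}
Summing (\ref{eqHutter}) over the inputs would put the exponential factor in
front of the whole sum.

\paragraph{Inversion problems.}
The analysis uses proofs only to obtain an enumerable list of programs that
never give a wrong answer, together with valid time bounds. To invert a
function $g$, let $p^+$ run $p$, check that the output $y$ satisfies $g(y)=x$,
and loop if it does not. List every $p^+$ with its step counter. Then
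(\ref{eqActual}) holds with $\tm_{p^+}$ in place of $\tm_p$, for \emph{every}
program $p$ that solves the given inputs. Thus the constant of Levin search,
too, is paid only once.

\paragraph{Random inputs.}
Let the inputs be independent samples from an arbitrary distribution. If $\tm_p$
has finite mean, the expectation of $\max_{i\le N}\tm_p(x_i)$ is $o(N)$. So in the
limit the expected cost of $M$ per input is at most $1+\eps$ times the mean
running time of any provably correct program, plus an absolute constant.

\paragraph{Short programs.}
For fixed $\eps$, the algorithm $M$ is built from $p^*$ with $O(1)$ extra bits.
Starting from the shortest provably equivalent program, as in
\cite[Theorem~2]{Hut02}, therefore gives an algorithm of nearly minimal length
that satisfies Theorem~1.

\section{The Algorithm $M$}\label{secAlg}

Programs are prefix-free binary strings for a universal machine $U$, and every
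run takes at least one step. Logarithms are binary. We use three conventions,
discussed in Section~\ref{secModel}.
\begin{enumerate}\itemsep=0pt
\item $U$ can start stored programs, interleave them in a given ratio, count their
steps, abort them and adopt their output, losing $O(1)$ steps per start.
\item Polynomial-time computations take polynomial time on $U$.
\item Drawing from a tabulated rational distribution, generating a random integer
in a given range, and arithmetic on step counts take $O(1)$ steps. This is used
only for $N>1$.
\end{enumerate}
Call a pair $(p,t)$ \emph{sound} if every output of $p$ is a correct answer and
$\tm_p(x)\le t(x)$ whenever $t$ halts on $x$. Hutter's algorithm $A$ goes through
all proofs of a sound formal system and lists the pairs for which equivalence
to $p^*$ and the time bound are proved. A pair appears after
$2^{O(l(\mathit{proof}))}$ steps. We need only that all listed pairs are sound.

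We take $\eps$ to be a sufficiently small power of $\frac12$ and prove Theorem~1
with leading factor $1+O(\eps)$. Dividing $\eps$ by a constant gives the theorem
as stated.

\paragraph{Phases and arms.}
The work is divided into phases with parameter $H=H_0,2H_0,4H_0,\ldots$, where
$H_0=\eps^{-20}$. Let $0<\beta\le\frac14$ be a constant, specified below. Let $V$
be the oracle machine defining $\KH$; its domain is prefix-free for every
oracle. Put $n=\lfloor\beta\log H\rfloor$, let $0'_n$ be the set of machines that
halt within $n$ steps, and define
\[
 w_H(t)=\tfrac12\,2^{-l(t)}+\tfrac12\sum\bigl\{2^{-l(q)}:\ l(q)\le n,\
 V^{0'_n}(q)=t\text{ within $n$ steps}\bigr\}.
\]
Kraft's inequality gives $\sum_tw_H(t)\le1$. A shortest $0'$-description of $t$
asks finitely many questions, and $0'_n$ eventually answers them all correctly.
Hence
\begin{equation}\label{eqWeight}
 w_H(t)\ge2^{-\KH(t)-1}\quad\text{for all sufficiently large }H.
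\end{equation}

To \emph{set up} phase $H$, run $A$ for $H^\beta$ steps. The \emph{arms} of the
phase are the listed bounds $t$ with $w_H(t)\ge H^{-\beta}$. For an arm $a$ we
write $t_a$ for the bound, $w_a$ for its weight, and $p_a$ for the first program
listed with it. A phase without arms is skipped.

To \emph{look} at arm $a$ means to run $t_a$ on the current input $x$ for a given
budget of steps. The result is
\[
 v_a=\begin{cases}t_a(x)&\text{if the run halts within the budget and }t_a(x)\le H,\\
 \infty&\text{otherwise.}\end{cases}
\]
By soundness, $\tm_{p_a}(x)\le v_a$. The first input is handled as follows.

\begin{quote}
{\bf Algorithm {\sc First}.} For $H=H_0,2H_0,\ldots$ set up phase $H$ and look at
each arm $a$ with budget $\eps w_aH$. If some $v_a$ is finite, run the program
$p_a$ with the smallest $v_a$, return its output and stop.
\end{quote}

\paragraph{Scores.}
On later inputs $M$ guesses a good arm and looks at the others only occasionally.
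From now on the budget of a look is $\eps^5w_aH$. Put $\sigma=\eps H$. Each arm
has an integer score $S_a$, which is $0$ at the start of a phase. Low scores are
good. There is a unique $\lambda<\min_aS_a$ for which the numbers
\begin{equation}\label{eqPi}
 \pi_a=\frac{w_a\sigma^2}{D_a^2},\qquad D_a=S_a-\lambda,
\end{equation}
sum to $1$. Note that $D_a\ge\sigma\sqrt{w_a}$. The algorithm stores a rational
distribution $\pi'$ with $\pi'_a\le(1+\eps)\pi_a$, and a sorted list of integer
\emph{alarms} $u_a$ with
\begin{equation}\label{eqAlarm}
 \tfrac12\eps^2\min(D_a,\sigma)\le u_a\le\eps^2\min(D_a,\sigma).
\end{equation}
Promising arms thus have early alarms, and all alarms are at most $\eps^3H$.
For the current input define
\[
 m=\min_b\,(v_b+u_b),\qquad r_a=\min(v_a,\;m+u_a).
\]
These numbers are defined whether or not the looks are carried out. As we shall
see, $r_a$ bounds the cost of trying $p_a$ first.

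\begin{quote}
{\bf Algorithm {\sc Solo}$(a)$.} Start $p_a$ on $x$. Keep a clock $y$ that counts
only the steps spent in programs $p_b$. Whenever $y$ reaches an alarm $u_b$, pause
and look at $b$. From $y=u_a$ on, keep a deadline $F$, initially $v_a$. After the
looks at a clock value $y\ge u_a$, let $b$ be an arm with the least $v_b$ seen so
far. If $y+v_b<F$, abort the running program, start $p_b$, and set $F:=y+v_b$.
If the running program halts, return its output. If all arms have been seen and
all $v_b$ are infinite, \emph{give up}.

\medskip
{\bf Algorithm {\sc Race}.} Draw $a$ from $\pi'$. Run {\sc Solo}$(a)$ together
with an independent copy of {\sc Race}, which receives one step after every
$1/\eps$ steps of {\sc Solo}$(a)$. As soon as one of them returns an output or
gives up, do the same.

\medskip
{\bf Algorithm {\sc Learn}.} Let $X$ be the time that {\sc Race} took, and put
$Z=X/\eps$. Starting from $Z'=Z$, double $Z'$ as long as $Z'<H$ and a fresh fair
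coin shows heads. Look at all arms with $u_a\le Z'$. For each of them add
$2^{j_a}g_a$ to $S_a$, where
\[
 j_a=\min\{j\ge0:u_a\le2^jZ\},\qquad g_a=\min(r_a,Z)-\min(m,Z).
\]
If there was any such arm, recompute $\pi'$ and the alarms.

\medskip
{\bf Algorithm $M$.} Answer $x_1$ by {\sc First}. Then, for $H=H_0,2H_0,\ldots$,
set up phase $H$ and play rounds. A \emph{round} consists of {\sc Race} on the
first unanswered input, followed by {\sc Learn} on that input. The phase ends
after a round in which {\sc Race} gave up, or after which the phase has used at
least $H$ steps.
\end{quote}

{\sc Learn} has the information it needs. It sees all arms with $u_b\le Z$, and
these determine $Y:=\min(m,Z)$. Moreover $\min(r_a,Z)=\min(v_a,Y+u_a,Z)$.

A phase has at most $H$ rounds, and we shall see that a round changes a score by
at most $2u_a$. So scores have $O(\log H)$ bits. Setting up a phase, and
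recomputing $\pi'$ and the alarms by bisection for $\lambda$, take time
polynomial in $H^\beta$ and $\log H$. We fix $\beta$ so small that this time is
$O(\sqrt H)$. The choice of $H_0$ gives $\sqrt H\le\eps^5w_aH$ for every arm. Hence
\begin{equation}\label{eqLookCost}
 \text{a look at $a$ in a round, with all its bookkeeping, costs }O(\eps^5w_aH).
\end{equation}

\section{Time Analysis}\label{secTime}

All answers come from listed programs and are therefore correct. Fix a listed
pair $(p,t)$ such that $t$ halts on $x_1,\ldots,x_N$, and put
$s=\max_i\tm_t(x_i)$. Choose $w>0$ and $H_1\ge H_0$ such that $t$ is an arm of
weight at least $w$ in every phase $H\ge H_1$. By (\ref{eqWeight}) we may take
$w=2^{-\KH(t)-1}$, with $H_1$ independent of the inputs.

\paragraph{A) The first input.}
Let $H^*$ be the least power of two that is at least $\max(H_1,s/(\eps w))$.
{\sc First} stops in a phase $H\le\max(H^*,2t(x_1))$. Its set-ups and looks cost
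$O(\eps H)$ in total. The program that it finally runs takes at most $H$ steps,
and at most $t(x_1)$ steps if $H\ge H^*$. The total time is at most
\[
 (1+O(\eps))\,t(x_1)+O\bigl(s/(\eps w)+H_1\bigr).
\]
This proves the case $N=1$.

In B)--D) we consider one round. Expectations there are conditional on the past,
which determines $x$, $\pi$, $m$ and all $u_a,v_a,r_a$.

\paragraph{B) The cost of looking.}
By (\ref{eqPi}), $w_a/D_a=\sqrt{w_a\pi_a}/\sigma$. So (\ref{eqAlarm}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{eqKraft}
 \sum_a\frac{\eps^5w_aH}{u_a}\;\le\;2\eps^3H\sum_a\Bigl(\frac{w_a}{D_a}+\frac{w_a}\sigma\Bigr)
 \;=\;2\eps^2\sum_a\bigl(\sqrt{w_a\pi_a}+w_a\bigr)\;\le\;4\eps^2.
\end{equation}
By (\ref{eqLookCost}), looking at all arms with $u_a\le y$ therefore costs
$O(\eps^2y)$.

Given $Z$, {\sc Learn} looks at $a$ with probability $2^{-j_a}\le Z/u_a$. By
(\ref{eqKraft}), its expected cost given $Z$ is $O(1+\eps^2Z)=O(1+\eps X)$.

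\paragraph{C) The cost of answering.}
We claim that {\sc Solo}$(a)$ stops with clock at most $r_a$. Once the deadline
exists, the running program finishes by clock $F$, and $F$ never increases. So
the final clock is at most $v_a$; this is also true if $p_a$ halts before the
deadline is set. If $m<\infty$, let $b$ attain the minimum in $m$. Either
{\sc Solo}$(a)$ has stopped by clock $\max(u_a,u_b)\le m+u_a$, or at that moment it
obtains $F\le\max(u_a,u_b)+v_b\le m+u_a$. The claim follows.

By B), {\sc Solo}$(a)$ takes at most $(1+O(\eps))r_a+O(1)$ steps. If $m=\infty$,
it stops with clock at most $\eps^3H$. If $m<\infty$, then $r_a\le(1+2\eps^3)H$.
In particular {\sc Race} always terminates, and
\begin{equation}\label{eqX}
 X=O(H)\ \text{ always},\qquad Z=O(\eps^2H)\ \text{ if }m=\infty.
\end{equation}
Since {\sc Learn} costs $O(H)$ even in the worst case, every phase takes $O(H)$
steps.

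Let $X'$ be the time that the copy of {\sc Race} would take on its own. Then
$X\le(1+1/\eps)X'+O(1)$, and therefore
\[
 X\le(1+O(\eps))\min(r_a,X'/\eps)+O(1).
\]
The variable $X'$ is independent of $a$ and has the same law as $X$. With
$h_a:=\min(r_a,Z)$ we obtain
\begin{equation}\label{eqRace}
 \E X\le(1+O(\eps))\sum_a\pi_a\,\E h_a+O(1).
\end{equation}
This is the purpose of the recursion. The costs of the arms may be truncated at
$X/\eps$, and their average still accounts for the time spent.

\paragraph{D) The potential.}
Define
\[
 \Psi(S)=\max_{\mu<\min_aS_a}\Bigl(\mu-\sigma^2\sum_a\frac{w_a}{S_a-\mu}\Bigr).
\]
The expression is concave in $\mu$, and its derivative vanishes at $\mu=\lambda$.
From the definition, and by taking $\mu=-\sigma$ for $S=0$,
\begin{equation}\label{eqPsi}
 \Psi(S)\le\min_aS_a,\qquad\Psi(0)\ge-2\sigma.
\end{equation}
If all $z_a>-D_a$, then $\mu=\lambda$ is still admissible for $S+z$, so
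\begin{equation}\label{eqStep}
 \Psi(S+z)-\Psi(S)\ge\sigma^2\sum_aw_a\Bigl(\frac1{D_a}-\frac1{D_a+z_a}\Bigr)
 =\sum_a\pi_a\Bigl(z_a-\frac{z_a^2}{D_a+z_a}\Bigr).
\end{equation}

Now let $z_a$ be the change of $S_a$ made by {\sc Learn}. If $m<\infty$, then
$v_a\ge m-u_a$, and hence $|r_a-m|\le u_a$. If $m=\infty$, then $g_a=0$. In both
cases $|g_a|\le\min(u_a,Z)$. For $j_a\ge1$ we have $2^{j_a}Z<2u_a$. It follows that
\[
 |z_a|\le2u_a\le2\eps^2D_a,\qquad
 \E[z_a\mid Z]=g_a=h_a-Y,\qquad\E\bigl[\,|z_a|\bigm|Z\bigr]\le Z.
\]
Thus $z_a^2/(D_a+z_a)\le4\eps^2|z_a|$. Writing $\Delta$ for the change during the
round, we get from (\ref{eqStep}) and (\ref{eqRace})
\[
 \E\,\Delta\Psi\;\ge\;\sum_a\pi_a\E h_a-\E Y-4\eps\,\E X
 \;\ge\;(1-O(\eps))\,\E X-\E Y-O(1).
\]
For any fixed arm $a$ we also have $\E\,\Delta S_a=\E h_a-\E Y$. Subtracting
eliminates $Y$. Adding the cost of {\sc Learn} from B) yields
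\[
 \E[\text{time of the round}]\le\E h_a-\E\,\Delta(S_a-\Psi)+O(\eps\,\E X)+O(1).
\]
Sum this over the at most $H$ rounds of a phase, stopping early if $x_N$ has been
answered. By (\ref{eqPsi}), $S_a-\Psi$ is nonnegative and starts at no more than
$2\eps H$. The times $X$ sum to $O(H)$. So for every arm $a$, conditionally on the
history before the phase,
\begin{equation}\label{eqPhase}
 \E[\text{time of the phase}]\le\E\sum_{\text{rounds}}\bigl(h_a+O(1)\bigr)+O(\eps H).
\end{equation}

\paragraph{E) Summing over the phases.}
Let $T$ be the time spent on $x_2,\ldots,x_N$, and let $L=\sum_{i\ge2}t(x_i)$. Now
let $H^*$ be the least power of two that is at least $\max(H_1,s/(\eps^5w))$. The
phases $H<H^*$ cost $O(H^*)$ together.

In a phase $H\ge H^*$, apply (\ref{eqPhase}) to the arm $a$ with $t_a=t$. Its
looks never run out of budget. There are three cases for a round with input $x$.
\begin{enumerate}\itemsep=0pt
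\item[\it i)] If $t(x)\le H$, then $h_a\le v_a=t(x)$.
\item[\it ii)] If $t(x)>H$ and $m<\infty$, then $h_a\le r_a\le(1+2\eps^3)\,t(x)$.
\item[\it iii)] If $m=\infty$, then $t(x)>H$, and $h_a=O(\eps^2H)\le t(x)$ by (\ref{eqX}).
\end{enumerate}
Only the last round of the phase can leave its input unanswered. It then falls
under {\it iii)}, and its $h_a$ is absorbed in $O(\eps H)$. Every input is answered
once. If $\bar H$ is the parameter of the last phase started, we get
\[
 \E T\le(1+O(\eps))L+O(N)+O(H^*)+O(\eps)\,\E\bar H.
\]
If $\bar H>H^*$, then phase $\bar H/2$ either used $\bar H/2$ steps or gave up on an
input with $t(x)>\bar H/2$. Hence $\bar H\le H^*+2T+2L$. Also $T$ is bounded, since
every phase $H\ge\max(H^*,L)$ answers an input. We may therefore move the term
$O(\eps)\E T$ to the left and obtain
\[
 \E T\le(1+O(\eps))L+O\bigl(s/(\eps^5w)\bigr)+O(H_1)+O(N).
\]
Together with A), this proves Theorem~1 with $c_p=O(H_1)$. \hfill$\Box$

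\medskip
With $w=2^{-\KH(t)-1}$ the proof gives no computable bound on $c_p$. The choice
$w=2^{-l(t)-1}$ is valid as well. So the same algorithm also satisfies Theorem~1
with $l(t_p)$ in place of $\KH(t_p)$ and with the explicit constant
$c_p=(2^{l(\mathit{proof})}/\eps)^{O(1)}$.

\section{Assumptions on the Machine Model}\label{secModel}

Convention~1 is the real-time simulation and scheduling assumed in
\cite[Section~6]{Hut02}. As there, $M$ and its competitors are timed on the same
machine, so linear speed-up plays no role. Convention~2 holds for all usual
models. The case $N=1$ uses nothing else.

Convention~3 is an addition. It holds on a unit-cost random access machine with a
random number instruction, by the alias method \cite{Walker}. It keeps the
overhead per input constant, which gives the term $O(N)$. All other work,
including the construction of the tables, has been counted.

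For the lower bounds we say that $U$ has \emph{random access to the input} if it
reads at most one input bit per step, can jump to an input position in time
polynomial in the length of its address, and can scan from there in $O(1)$ steps
per bit.

\section{Algorithmic Complexity and the Smallest Constant}\label{secLow}

For $N=1$ and $t_p=\tm_p$, Theorem~1 gives the slowdown $O(2^{\KH(t_p)})$. We now
show that this cannot be improved, and that the gain for $N>1$ requires coins.

\medskip\noindent{\sc Theorem 2.} {\sl
Let $U$ have random access to the input. There are a total program $p^*$ and a
computable sequence $p_1,p_2,\ldots$ of provably equivalent programs, with step
counters $t_j$, such that the following holds for every algorithm $M'$ that
computes $p^*$ without error.
\begin{enumerate}\itemsep=0pt
\item[i)] If $\E\,\tm_{M'}(x)\le d_j\tm_{p_j}(x)+c_j$ for all $j$ and $x$, where
$d_j\ge1$, then $d_j\ge2^{\KH(t_j)}/C$ for all $j$, with $C$ depending only on $M'$.
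\item[ii)] If $M'$ is deterministic and answers its inputs one at a time, there
are no constants $a,d_j,c_j$ such that, for all $j$ and all sequences,
\[
 \tm_{M'}(x_1,\ldots,x_N)\le a\sum_i\tm_{p_j}(x_i)+d_j\max_i\tm_{p_j}(x_i)+c_jN.
\]
\end{enumerate}
Without random access, there are $p^*$ and $p_j$ for which i) holds for all
deterministic $M'$, unless the Strong Exponential Time Hypothesis \cite{IP} fails.}
\medskip

\paragraph{The problem.}
An input consists of numbers $k,n$ in binary, followed by $k$ blocks of $n$ bits;
missing bits count as $0$. The answer is $1$ if some block contains a $1$, and $0$
otherwise. The program $p_j$ scans block $j$, if there is one, and answers $1$ at
the first $1$ it meets. Otherwise it calls $p^*$. If block $j$ has a $1$ at position
$r$, then $\tm_{p_j}\le\kappa r+o(n)$ for fixed $k$ and $n\to\infty$, where
$\kappa$ is an absolute constant.

\paragraph{Proof of i).}
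Let $\delta_j$ be the infimum of all $d\ge1$ such that, for some $c$,
$\E\,\tm_{M'}(x)\le d\cdot\tm_{p_j}(x)+c$ for all $x$. We first show that
\begin{equation}\label{eqSum}
 \sum_j1/\delta_j<\infty.
\end{equation}
Fix $k$, let $n=2T+1$, and run $M'$ for $T$ steps on the input whose blocks are all
zero. Let $q_j$ be the expected number of bits read in block $j$, so that
$\sum_jq_j\le T$. One of the first $\lfloor2q_j\rfloor+1$ positions of block $j$ is
read with probability less than $\frac12$. Put a single $1$ there. Since $M'$ never
errs, it cannot answer the new input before reading this bit. Its expected time is
thus at least $T/2$, whereas $p_j$ takes at most $2\kappa q_j+o(T)$ steps. For any
fixed $d'_j>\delta_j$ this gives $T/(2d'_j)\le2\kappa q_j+o(T)$. Sum over $j\le k$,
let $T\to\infty$, and then let $d'_j\to\delta_j$. We get
$\sum_{j\le k}1/\delta_j\le4\kappa$, which proves (\ref{eqSum}).

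For rational $\rho$, the inequality $\delta_j<\rho$ says that there are rationals
$d\in[1,\rho)$ and $c$ with
\[
 \E\min(\tm_{M'}(x),y)\le d\cdot\tm_{p_j}(x)+c\quad\text{for all $x$ and all integers }y.
\]
The inner condition is decidable, so this is a $\Sigma_2$ statement. Hence
$1/\delta_j$ is lower semicomputable relative to $0'$. The coding theorem
\cite{LV}, relativized to $0'$, says that every summable nonnegative function of
this kind is $O(2^{-\KH(j)})$. Since $\KH(t_j)\le\KH(j)+O(1)$ and
$d_j\ge\delta_j$, part i) follows.

\paragraph{Proof of ii).}
Fix $k>4a\kappa$ and let $n=T+1$. Given $x_1,\ldots,x_{i-1}$, let $M'$ continue for
$T$ steps on the all-zero input. Obtain $x_i$ by putting a $1$ at the first unread
position of every block. Then $M'$ spends more than $T$ steps on $x_i$, while
$\sum_{j\le k}\tm_{p_j}(x_i)\le\kappa T+o(T)\le2\kappa T$ for large $T$. So some
$p_j$ with $j\le k$ has total time at most $2\kappa NT/k$ and maximal time at most
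$2\kappa T$. The assumed bound would give
\[
 NT\le\tfrac12NT+2\kappa T\max_{j\le k}d_j+N\max_{j\le k}c_j,
\]
which is false for large $N$ and $T$.

\paragraph{Machines without random access.}
On $x=(k,n,q,y)$, with $n$ in binary, let $p^*$ decide whether program $q$ accepts
$(j,y)$ within $n$ steps for some $j\le k$. The program $p_j$ tries $j$ first. If
this try succeeds after $r$ steps, then
$\tm_{p_j}(x)\le\kappa r+\mathrm{poly}(l(x))$, with $\kappa\ge1$ absolute. It
suffices to prove (\ref{eqSum}). Suppose it fails. Choose $k$ and rationals
$d'_j>\delta_j$ with $W=\sum_{j\le k}1/d'_j>8\kappa$. By continuity there is
$0<\alpha<1$ with
\[
 \kappa d'_j\bigl(2/(Wd'_j)\bigr)^\alpha\le\tfrac12\quad\text{for all }j\le k.
\]

By the recursion theorem, define a program $Q(\varphi,I)$ for a CNF formula
$\varphi$ and an interval $I$ of assignments. If $|I|\le W\max_jd'_j$, it tests all
assignments in $I$. Otherwise it splits $I$ into intervals $I_1,\ldots,I_k$ with
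$|I_j|\le2|I|/(Wd'_j)$ and returns $M'(k,4^{l(\varphi)},q,(\varphi,I))$, where $q$
on $(j,(\varphi,I))$ runs $Q(\varphi,I_j)$.

By induction on $|I|$, $Q$ accepts only if $I$ contains a satisfying assignment.
Conversely, if $I$ contains one and $\varphi$ is long enough, then $Q$ accepts
within $P|I|^\alpha$ steps, where $P$ is a suitable polynomial in $l(\varphi)$.
Indeed, let $I_j$ contain the assignment. By induction $q$ accepts within
$P|I_j|^\alpha+\mathrm{poly}(l(\varphi))\le4^{l(\varphi)}$ steps. So $Q$ accepts
within
\[
 \kappa d'_jP|I_j|^\alpha+\mathrm{poly}(l(\varphi))
 \le\tfrac12P|I|^\alpha+\mathrm{poly}(l(\varphi))
\]
steps. The last polynomial does not depend on $P$, so a large $P$ completes the
induction. Running $Q$ with a time-out decides satisfiability of CNF formulas with
$v$ variables in time $2^{\alpha v}\mathrm{poly}(l(\varphi))$. This contradicts the
hypothesis. \hfill$\Box$

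\medskip
The programs $p_j$ and $t_j$ can be given length $O(\log j)$, and by counting
$\KH(t_j)\ge\log j-O(1)$ for infinitely many $j$. So, under either assumption of
Theorem~2, $d_p$ has to be exponential. In particular it cannot be reduced to its
logarithm, a possibility raised in the outlook of \cite{Hut02}. In the usual proof
systems the correctness proofs of the $p_j$ have length polynomial in $\log j$.
Theorem~2 then also excludes the bound $O(l(\mathit{proof})^2)\,t_p(x)$ stated in
\cite{Chedid}, whose derivation assumes that the search has stopped by the phase of
length $t_p(x)$.

\section{Generalization to Leading Factor One}\label{secOne}

When we compete with actual running times, $\eps$ can be removed altogether.

\medskip\noindent{\sc Theorem 3.} {\sl
For every $p^*$ there is a randomized algorithm $M_1$ that never errs and has the
following property. Let $p$ be provably equivalent to $p^*$. For a sequence
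$x_1,\ldots,x_N$ put $L=\sum_i\tm_p(x_i)$ and $B=\max_i\tm_p(x_i)$. Then
\[
 \E\,\tm_{M_1}(x_1,\ldots,x_N)\le L+e_p\sqrt{BL}\,\bigl(\log(2L/B)\bigr)^{O(1)}+O(N),
\]
where $e_p$ depends neither on $N$ nor on the inputs.}
\medskip

The expected time is thus at most $(1+o(1))L$ whenever $B=o(L)$ and $N=o(L)$. As in
Section~\ref{secApp}, the result applies to inversion problems without proofs.

The order $\sqrt{BL}$ is unavoidable for schedulers that use programs as black
boxes. Let two programs take $B/2$ or $B$ steps, independently and with equal
probability on each input. A scheduler needs at least $3B/4$ expected steps per
input, while the better program has expected total time $3NB/4-\Omega(B\sqrt N)$.

The proof combines the potential $\Psi$ with a doubling guess for the range of the
losses, as in \cite{GS}, and with an exponentially distributed cutoff, as in the
ski rental problem \cite{KMMO}. We write $O_p$ when the constant may depend on $p$.
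By the case $N=1$ of Theorem~1, {\sc First} with a fixed $\eps$ answers each $x_i$
within $\Lambda^*=C_pB$ steps, for a constant $C_p\ge1$.

\paragraph{The algorithm.}
$M_1$ works in stages. A stage has parameters $\Lambda$ and $H$, powers of two with
$2\Lambda\le H\le\Lambda^3$. Initially $\Lambda=2$ and $H=4$. Put
\[
 k=\log(H/\Lambda),\qquad G=(k+2)\Lambda,\qquad\sigma=\sqrt{\Lambda H}.
\]
Note that $G=O(\sigma)$. The arms are the first $k$ distinct programs that $A$ lists
within $\log H$ steps, filled up with copies of {\sc First} if there are fewer. Each
has weight $1/k$ and initial score $0$. Arms may be deleted during the stage. Define
$\pi$ and $\Psi$ from the remaining arms as before, and let $\pi'$ approximate $\pi$
within factors $1\pm1/H$. A round on the first unanswered input has three steps.
\begin{enumerate}\itemsep=0pt
\item Draw $a$ from $\pi'$. Independently draw $R\in\{0,\ldots,k\}$ with
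$\Pr[R\le j]=2^{j-k}$.
\item Run $p_a$ for at most $(R+1)\Lambda$ steps. If it has not halted, run
{\sc First} for at most $\Lambda$ steps. Let $X\le G$ be the number of steps used.
\item With probability $X/G$, \emph{charge} $a$: add $z=\lfloor G/\pi'_a\rfloor$ to
$S_a$, delete $a$ if now $S_a>H$, and recompute $\pi'$.
\end{enumerate}
If no arm is left, the round only runs {\sc First} for at most $\Lambda$ steps. If
{\sc First} fails to answer, the stage ends and $\Lambda$ is doubled. Otherwise it
ends once $\sum X\ge H$, and $H$ is doubled. The other parameter is doubled too if
$2\Lambda\le H\le\Lambda^3$ requires it. In every stage $\sum X\le H+G$.

\paragraph{The cutoff is almost free.}
Let $\tau=\tm_p(x)$ and suppose that $p$ is drawn. If $\tau\le\Lambda$, then
$X=\tau$. Otherwise let $j\le k$ be maximal with $(j+1)\Lambda<\tau$. The run is cut
off exactly when $R\le j$, which has probability $2^{j-k}$. A cutoff costs at most
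$\Lambda$ extra steps and saves at least $(j-R)\Lambda$. Since
$\E\max(j-R,0)=\sum_{i=0}^{j-1}2^{i-k}=2^{j-k}-2^{-k}$, the net expected cost is at
most $2^{-k}\Lambda$. In both cases
\begin{equation}\label{eqSki}
 \E[X\mid p\text{ is drawn}]\le(1+2^{-k})\,\tau.
\end{equation}

\paragraph{One stage.}
Let $\nu$ be the number of charges. Then $\E\nu\le(H+G)/G=O(H^{2/3})$, and the set-up
and each charge cost $\log^{O(1)}H$ steps. Let $J$ be the sum of
$X-G\cdot[\text{a charge occurs}]$ over the rounds in which an arm is drawn. It is a
sum of martingale differences with $\E J^2\le G(H+G)$, so $\E|J|=O(k\sigma)$.

Suppose that $p$ is an arm. Since $\sum_a\pi_a=1$, some $D_a$ is at most $\sigma$,
so $\lambda\ge-\sigma$. Every remaining arm therefore has
$\sigma/\sqrt k\le D_a\le2H$ and $\pi_a\ge\Lambda/(4kH)$. Each increment $z$ is thus
$O(k^2H)$. Because of the deletion rule, all increments together are $O(k^3H)$.

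Deleting an arm cannot decrease $\Psi$. By (\ref{eqStep}), as long as $p$ remains, a
charge increases $\Psi$ by at least
\[
 \pi_az\,(1-z/D_a)\ge G-O(1)-2Gz\sqrt k/\sigma.
\]
If $p$ is never deleted, summing and using (\ref{eqPsi}) gives
$\nu G\le S_p+O(\nu+k^5\sigma)$, where $S_p$ is the final score of $p$. If $p$ is
deleted, then $\sum X\le H+G\le S_p+G$. In both cases
\[
 \sum X\le S_p+|J|+O(\nu+k^5\sigma).
\]
The expected increment of $S_p$ in a round is at most the left side of
(\ref{eqSki}), which is also at most $G$. At most one round leaves its input
unanswered. Hence $\E S_p\le(1+2^{-k})\,\E\sum_{\text{answered}}\tau+G$. Dividing
the resulting bound on $\E\sum X$ by $1+2^{-k}$ changes its left side by at most
$2^{-k}(H+G)=O(\sigma)$. Adding the bookkeeping, we arrive at
\begin{equation}\label{eqStage}
 \E[\text{time of the stage}]\le\E\sum_{\text{answered}}(\tau+O(1))
 +O_p(k^5\sigma)+H^{2/3}\log^{O(1)}H.
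\end{equation}
If $p$ is not an arm, then $k$ or $H$ is bounded in terms of $p$. Then
$\sum X=O(H)=O_p(\sigma)$, and (\ref{eqStage}) holds as well.

\paragraph{All stages.}
Every stage answers an input or doubles a value $\Lambda<\Lambda^*$, so the total time
$T$ is bounded. All stages have $H\le\bar H:=2T+4\Lambda^*$ and
$\Lambda\le2\max(\Lambda^*,\bar H^{1/3})$, and no pair $(\Lambda,H)$ occurs twice.
Summing geometrically in both parameters, the last two terms of (\ref{eqStage}) add
up to $O_p(f(T+L))$, where
\[
 f(y)=\sqrt{By}\,\log^5(2y/B)+y^{2/3}\log^{O(1)}(2y).
\]
We have $f(T+L)=O(f(L))\,(1+T/L)^{3/4}$. Jensen's inequality gives
\[
 \E T\le L+O(N)+O_p(f(L))\,(1+\E T/L)^{3/4}.
\]
As $N\le L$ and $f(L)=O(L)$, this forces $\E T=O_p(L)$. Substituting back yields
$\E T\le L+O(N)+O_p(f(L))$.

It remains to absorb the second term of $f(L)$. If $B\ge\sqrt L$, it is
$O(L^{3/4})=O(\sqrt{BL})$. Otherwise $\log(2L)\le2\log(2L/B)$. For any $\gamma>0$ the
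inequality of arithmetic and geometric means gives
\[
 \gamma L^{2/3}\le\gamma^{3/2}\sqrt{BL}+L/B\le\gamma^{3/2}\sqrt{BL}+N.
\]
Taking $\gamma=O_p(\log^{O(1)}(2L))$ completes the proof. \hfill$\Box$

\section{Summary \& Outlook}\label{secSum}

The middle term of Hutter's bound cannot be removed, but it need be paid for one
input only. Its constant can be lowered to the order $2^{\KH(t_p)}$, and in the sense
of Theorem~2 no further. On long input sequences, coin tosses make time bounds
unnecessary: one algorithm matches the total running time of every provably correct
program up to a factor $1+o(1)$, as long as no single input dominates and the average
time per input grows.

Three points remain open. We have not shown that the factor $\eps^{-5}$ is needed for
$N>1$, and it may be possible to reach $\eps^{-1}$ as for one input. On machines
without random access our lower bound is conditional and covers only deterministic
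algorithms. Finally, we have not reduced the additive constant $c_p$. Our bounds on it
are larger than Hutter's, and it remains the main obstacle to practical use.

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{AB} J.-Y. Audibert and S. Bubeck. Minimax policies for adversarial and
stochastic bandits. {\it Proc. COLT}, 2009.
\bibitem{BMSV} L. Bienvenu, A. Muchnik, A. Shen and N. Vereshchagin. Limit
complexities revisited. arXiv:0802.2833, 2008.
\bibitem{Blum} M. Blum. A machine-independent theory of the complexity of recursive
functions. {\it J. ACM} 14, 1967.
\bibitem{CLS} N. Cesa-Bianchi, G. Lugosi and G. Stoltz. Minimizing regret with label
efficient prediction. {\it IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{Chedid} F. B. Chedid. A variation of Levin search for all well-defined
problems. arXiv:1702.03152, 2017.
\bibitem{GS} M. Gagliolo and J. Schmidhuber. Algorithm selection as a bandit problem
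with unbounded losses. arXiv:0807.1494, 2008.
\bibitem{Hut02} M. Hutter. The fastest and shortest algorithm for all well-defined
problems. {\it Int. J. Found. Comput. Sci.} 13(3):431--443, 2002.
\bibitem{Hut05} M. Hutter. {\it Universal Artificial Intelligence}. Springer, 2005.
\bibitem{IP} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT.
{\it J. Comput. System Sci.} 62, 2001.
\bibitem{KMMO} A. Karlin, M. Manasse, L. McGeoch and S. Owicki. Competitive randomized
algorithms for nonuniform problems. {\it Algorithmica} 11, 1994.
\bibitem{Levin} L. A. Levin. Universal sequential search problems.
{\it Problems of Information Transmission} 9(3):265--266, 1973.
\bibitem{LV} M. Li and P. Vit\'anyi. {\it An Introduction to Kolmogorov Complexity and
Its Applications}. Springer, 2nd edition, 1997.
\bibitem{LSZ} M. Luby, A. Sinclair and D. Zuckerman. Optimal speedup of Las Vegas
algorithms. {\it Inform. Process. Lett.} 47, 1993.
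\bibitem{PH} J. Poland and M. Hutter. Defensive universal learning with experts.
{\it Proc. ALT}, 2005.
\bibitem{OOPS} J. Schmidhuber. Optimal ordered problem solver.
{\it Machine Learning} 54, 2004.
\bibitem{BONUS} J. Schmidhuber et al. Bias-optimal neural universal search with large
language models. arXiv:2612.37003, 2026.
\bibitem{SZW} J. Schmidhuber, J. Zhao and M. Wiering. Shifting inductive bias with
success-story algorithm, adaptive Levin search, and incremental self-improvement.
{\it Machine Learning} 28, 1997.
\bibitem{SS} M. Streeter and S. F. Smith. New techniques for algorithm portfolio
design. {\it Proc. UAI}, 2008. arXiv:1206.3286.
\bibitem{Trev} L. Trevisan. The program-enumeration bottleneck in average-case
complexity theory. ECCC TR10-034, 2010.
\bibitem{Walker} A. J. Walker. An efficient method for generating discrete random
variables with general distributions. {\it ACM Trans. Math. Software} 3, 1977.
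\end{thebibliography}

\end{document}
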